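\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\gr}{\mathsf{gr}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Dehn functions of cone-equivalent nilpotent groups]{Cone-equivalent nilpotent groups with different Dehn functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Llosa Isenrich, Pallier and Tessera proved that the central product of the model filiform groups of dimensions $p\geqslant 4$ and $q\in\{p-1,p\}$ has Dehn function $n^{p-1}$. They deduced that groups with bilipschitz asymptotic cones can have different Dehn functions. We give a short proof of their theorem, valid for all $p\geqslant q\geqslant 3$ and including the linear bound on the filling diameter. Earlier proofs of the upper bound are nested inductions on words. Ours is an explicit null-homotopy, in which the loop shrinks linearly while a fast rotation in a Heisenberg subgroup cancels the central component of the velocity. The lower bound is one application of Stokes' theorem.
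\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to compute the Dehn functions of a family of nilpotent groups by elementary calculus. Let $G$ be a simply connected Lie group with a left-invariant Riemannian metric. The filling area of a Lipschitz loop in $G$ is the infimum of the areas of the Lipschitz discs that it bounds, and the \emph{Dehn function} $\delta_G(n)$ is the supremum of the filling areas of loops of length at most $n$. The growth type of $\max\{\delta_G(n),n\}$ is that of the combinatorial Dehn function of $G$, and of any cocompact lattice in $G$; see \cite{Bridson} and \cite[Proposition 2.C.1]{CT}.

\subsection{Background on Dehn functions and asymptotic cones}

A finitely generated nilpotent group of class $k$ has Dehn function at most $n^{k+1}$ \cite{GHR}. Central products were the first groups known to do better. The $5$-dimensional Heisenberg group, a central product of two groups with cubic Dehn function, has quadratic Dehn function \cite{Allcock,OS}. Further examples of class $2$ are treated in \cite{Magnani,Young}.

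By Pansu's theorem \cite{Pansu}, the asymptotic cones of a lattice in a simply connected nilpotent Lie group $G$ are bilipschitz to the associated Carnot graded group $\gr(G)$, equipped with a Carnot--Carath\'eodory metric. Llosa Isenrich, Pallier and Tessera \cite{LPT} discovered that $G$ and $\gr(G)$ can nevertheless have different Dehn functions. Their examples are central products of higher class.

\subsection{Central products of filiform groups and their Dehn functions}

For $p\geqslant q\geqslant 3$, let $G_{p,q}$ be the simply connected Lie group whose Lie algebra has basis $X_1,\dots,X_{p-1},Y_1,\dots,Y_{q-1},Z$ and nonzero brackets
\[
[X_1,X_i]=X_{i+1}\quad(2\leqslant i\leqslant p-1),\qquad [Y_1,Y_j]=Y_{j+1}\quad(2\leqslant j\leqslant q-1),
\]
where $X_p=Y_q=Z$. It has class $p-1$, and is the central product of the model filiform groups $L_p$ and $L_q$ corresponding to the $X_i$ and to the $Y_j$.

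\begin{thm}\label{thm:A}
For all $p\geqslant q\geqslant 3$ we have $\delta_{G_{p,q}}(n)\asymp n^{p-1}$. Moreover, $(n^{p-1},n)$ is a filling pair for $G_{p,q}$: every loop of length at most $n$ bounds a disc of area $O(n^{p-1})$ inside a ball of radius $O(n)$.
\end{thm}

For $p\geqslant 4$ and $q\in\{p-1,p\}$ this is the main result of \cite{LPT} (Theorems A and 6.1 there). As in that paper, it has the following consequence.

\begin{cor}\label{cor:B}
For each $k\geqslant 3$, the groups $G_{k+1,k}$ and $\gr(G_{k+1,k})$ are nilpotent of class $k$, have bilipschitz asymptotic cones, and have inequivalent Dehn functions. Both contain lattices, and the same statements hold for these.
\end{cor}

\subsection{Comparison with earlier proofs}

The contribution of this note is the proof; the Dehn functions themselves are known. In \cite[\S\S4--6]{LPT} the upper bound is obtained by induction on $p$, starting from the quadratic Dehn function of $G_{3,3}$. Each step is a chain of commuting and cancelling lemmas for iterated commutators, several of which are inductions themselves. The simplest earlier proof that we know is due to Garc\'ia-Mej\'ia, Llosa Isenrich and Pallier \cite{GLP}. They replace the first part of the chain, which involves the Fractal form Lemma, by a more direct induction. This gives the Dehn functions of all the $G_{p,q}$, and of many central products not considered here.

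Our proof needs no such chain, no induction on $p$ and no reduction to special words. It also assumes no isoperimetric inequality, so the case $p=q=3$ reproves the theorem of Allcock and Olshanskii--Sapir.

Several ingredients come from earlier work. The principle that one factor can carry the central part of a loop in the other underlies \cite{OS,LPT,GLP}. Filling by a few explicit homotopies, after first separating the factors, follows Allcock \cite{Allcock}. Contracting loops by automorphisms goes back to Gromov \cite{Gromov} and Pittet \cite{Pittet}. The step that we believe to be new is the Twisting Lemma \ref{lem:twist}. It corrects an error by a fast rotation of slowly varying radius, in the spirit of Nash's twist \cite{Nash}. For the lower bound we keep the idea of \cite[\S8]{LPT}, which builds on work of Thurston and Gersten, of integrating a form whose differential is bounded but not invariant. The computation becomes short when the loop is taken to be the jet of a function, a device familiar from \cite{RW,Young}.

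\subsection{Structure of the paper}

We explain the idea in \S\ref{sec:overview} and set up coordinates in \S\ref{sec:prelim}. The upper bounds in Theorem \ref{thm:A} are proved in \S\ref{sec:upper}, and the lower bound in \S\ref{sec:lower}. Corollary \ref{cor:B} is deduced in \S\ref{sec:application}, and \S\ref{sec:questions} contains a question.

\subsection{Conventions and notations}

We fix $p\geqslant q\geqslant 3$ and put $G=G_{p,q}$. The letter $n$ denotes a positive integer. We write $A\lesssim B$ if $A\leqslant CB$ for a constant $C$ depending only on $p$, and $A\simeq B$ if $A\lesssim B\lesssim A$. For functions, $f\preccurlyeq g$ means that $f(n)\leqslant Cg(Cn+C)+C$ for some $C$, and $\asymp$ is the associated equivalence. Paths and homotopies are Lipschitz, and statements about their derivatives hold almost everywhere.

\section{Overview of the proof}\label{sec:overview}

We use coordinates $x_i,y_j,z$ corresponding to the basis above. Consider a loop of length $n$ through the identity, and suppose for now that it lies in the factor $L_p$. Multiplying all coordinates except $x_1$ by $s\in[0,1]$ shrinks it into a line, through loops of length at most $n$. In a left-invariant frame, the velocity of this homotopy has components $x_2,\dots,x_{p-1},z$. The last one can be of order $n^{p-1}$, which leads to area $n^p$. All the others are $O(n^{p-2})$. So we obtain area $n^{p-1}$ if we can cancel the central component.

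The other factor contains the Heisenberg group with coordinates $y_1,y_{q-1},z$. A point that turns in the $(y_1,y_{q-1})$-plane with radius $\rho$ and angular velocity $\lambda$ has speed $\lambda\rho$, while its horizontal lift drifts along the centre at rate $\lambda\rho^2/2$. For $\rho\simeq n$ and $\lambda\simeq n^{p-3}$, the speed is of order $n^{p-2}$ and the drift is of order $n^{p-1}$, as required. We therefore let every point of the loop turn while the loop shrinks. The radius varies along the loop, so as to produce the right drift at each point. The angle is the same at all points, and this keeps the length of the loop of order $n$.

A general loop is first rearranged so that it moves in one factor at a time. The rotation then takes place in the factor that is idle.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coordinates and invariant forms}

The basis vectors other than $X_1$ and $Y_1$ span an abelian ideal, and $[X_1,Y_1]=0$. Hence every $g\in G$ can be written uniquely as $g=\exp(-u)\exp(v)$, with
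\[
u=x_1X_1+y_1Y_1,\qquad v=\sum_{i=2}^{p-1}x_iX_i+\sum_{j=2}^{q-1}y_jY_j+zZ.
\]
We identify $g$ with $(x,y,z)\in\RR^{p-1}\times\RR^{q-1}\times\RR$. The Maurer--Cartan form is
\[
g^{-1}dg=-\Ad(\exp(-v))\,du+dv=-du+dv-[du,v].
\]
Its coefficients are, up to sign, the left-invariant forms
\begin{equation}\label{eq:forms}
\begin{gathered}
\xi_1=dx_1,\qquad \xi_2=dx_2,\qquad \xi_i=dx_i-x_{i-1}\,dx_1\quad(3\leqslant i\leqslant p-1),\\
\eta_1=dy_1,\qquad \eta_2=dy_2,\qquad \eta_j=dy_j-y_{j-1}\,dy_1\quad(3\leqslant j\leqslant q-1),\\
\zeta=dz-x_{p-1}\,dx_1-y_{q-1}\,dy_1.
\end{gathered}
\end{equation}
Any two left-invariant Riemannian metrics are bilipschitz, so we may use the one for which these forms are orthonormal.

\subsection{Distortion estimates}

We need two standard estimates.

\begin{lemma}\label{lem:box}\leavevmode
\begin{enumerate}
\item Let $c=(x,y,z)\colon[0,4]\to G$ be a path of speed $\lesssim n$ with $c(0)=1$. Then $|x_i|,|y_j|\lesssim n^{p-2}$ for all $i,j$, and $|z|,|\dot z|\lesssim n^{p-1}$.
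\item If $|r|\lesssim n^{p-1}$, then $d(1,\exp(rZ))\lesssim n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $|\dot x_i|,|x_i|\lesssim n$ for $i=1,2$. Integrating $\dot x_i=\xi_i(\dot c)+x_{i-1}\dot x_1$ for $i=3,\dots,p-1$ in turn gives $|x_i|\lesssim n^{i-1}$. The same applies to the $y_j$, and $q\leqslant p$. Finally, $\dot z=\zeta(\dot c)+x_{p-1}\dot x_1+y_{q-1}\dot y_1$.

(2) Since $G$ has class $p-1$, the element $\exp(\pm h^{p-1}Z)$ is the iterated commutator of $p-2$ copies of $\exp(hX_1)$ and one copy of $\exp(\pm hX_2)$. Take $h=|r|^{1/(p-1)}$.
\end{proof}

\section{Upper bounds on the Dehn function from explicit homotopies}\label{sec:upper}

\subsection{Main theorem and steps of the proof}

In this section loops are parametrised by $t\in[0,4]$.

\begin{definition}\label{def:homotopy}
Let $n$ be fixed. An \emph{$m$-homotopy} is a Lipschitz map $H\colon[0,1]\times[0,4]\to G$ such that $H(s,0)=H(s,4)$ for all $s$, and
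\[
|\partial_sH|\lesssim m,\qquad |\partial_tH|\lesssim n,\qquad d(1,H(s,0))\lesssim n .
\]
The loops $H(0,\cdot)$ and $H(1,\cdot)$ are then called \emph{$m$-homotopic}.
\end{definition}

An $m$-homotopy has area $\lesssim mn$ and stays within distance $\lesssim n$ of the identity. We may reverse $m$-homotopies and concatenate a bounded number of them. Since $p\geqslant3$, an $n$-homotopy is also an $n^{p-2}$-homotopy.

\begin{theorem}[Main Theorem]\label{thm:upper}
Every loop in $G$ based at $1$ and of speed at most $n$ is $n^{p-2}$-homotopic to a constant loop.
\end{theorem}

Up to translation and reparametrisation, this applies to every loop of length at most $n$. It therefore gives both upper bounds in Theorem \ref{thm:A}.

The homotopy passes through loops of two special kinds. We call a loop $(x,y,z)$ \emph{separated} if it is based at $1$, $x$ vanishes outside $[0,1]$, and $y$ vanishes outside $[2,3]$. We call it \emph{planar} if $z$ is constant and $x_i=y_j=0$ for all $i,j\geqslant2$.

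\begin{lemma}[Separating Lemma]\label{lem:sep}
Every loop based at $1$ and of speed at most $n$ is $n$-homotopic to a separated loop of speed at most $4n$.
\end{lemma}

\begin{lemma}[Twisting Lemma]\label{lem:twist}
Every separated loop of speed at most $4n$ is $n^{p-2}$-homotopic to a planar loop.
\end{lemma}

\subsection{Separating Lemma}

\begin{proof}[Proof of Lemma \ref{lem:sep}]
Let $\gamma=(x,y,z)$ be the loop, and define $P\colon[0,4]^2\to G$ by
\[
P(t_1,t_2)=\Bigl(x(t_1),\ y(t_2),\ z(t_1)+\int_{t_1}^{t_2}y_{q-1}\dot y_1\,dt\Bigr).
\]
By \eqref{eq:forms}, the forms $\xi_i$ and $\zeta$ take the same values on $\partial_1P$ as on $\dot\gamma(t_1)$, and vanish on $\partial_2P$. The forms $\eta_j$ take the same values on $\partial_2P$ as on $\dot\gamma(t_2)$, and vanish on $\partial_1P$. Hence $|\partial_1P|,|\partial_2P|\leqslant n$.

Let $\sigma\colon[0,4]\to[0,4]^2$ be affine between consecutive integers, with
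\[
\sigma(0)=(0,0),\qquad\sigma(1)=\sigma(2)=(4,0),\qquad\sigma(3)=\sigma(4)=(4,4).
\]
As $\gamma(0)=\gamma(4)=1$, the loop $P\circ\sigma$ is separated, and its speed is at most $4n$. Since $P(t,t)=\gamma(t)$, the map $(s,t)\mapsto P\bigl((1-s)(t,t)+s\sigma(t)\bigr)$ is an $n$-homotopy from $\gamma$ to $P\circ\sigma$ fixing the base point.
\end{proof}

\subsection{Twisting Lemma}

\begin{proof}[Proof of Lemma \ref{lem:twist}]
Let $c=(x,y,z)$ be the loop. Throughout the proof, $x$, $y$ and $z$ are functions of $t$ alone.

\medskip\noindent\textbf{Step 1: choosing the radii.}
By Lemma \ref{lem:box}(1) there is a number $M\simeq n^{p-1}$ with $|z|,|\dot z|\leqslant M$. Put $\lambda=2\pi n^{p-3}\in2\pi\ZZ$, and define $\rho(t)>0$ by
\begin{equation}\label{eq:rho}
\tfrac12\lambda\rho^2=2M-z.
\end{equation}
The right-hand side lies in $[M,3M]$. Thus $\rho\simeq n$ and $|\dot\rho|=|\dot z|/(\lambda\rho)\lesssim n$.

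Let $\theta\colon[0,4]\to\RR$ be affine between consecutive integers, with $\theta(0)=\theta(1)=\theta(4)=\pi/2$ and $\theta(2)=\theta(3)=0$. Put
\[
a=\rho\cos\theta,\qquad b=\rho\sin\theta .
\]
Each of these functions has equal values at $0$ and $4$. We have $a^2+b^2=\rho^2$ and $|a|,|b|,|\dot a|,|\dot b|\lesssim n$. Moreover,
\begin{equation}\label{eq:disjoint}
a=0\text{ on }[0,1]\text{ and }x=0\text{ elsewhere};\qquad b=0\text{ on }[2,3]\text{ and }y=0\text{ elsewhere}.
\end{equation}

\medskip\noindent\textbf{Step 2: moving out to the circles.}
Let $E(s,t)$ be obtained from $c(t)$ by adding $sa(t)$ to $x_1$ and $sb(t)$ to $y_1$. By \eqref{eq:disjoint}, the products $x_i\,d(sa)$ and $y_j\,d(sb)$ vanish. Hence $E^*\xi_1=c^*\xi_1+d(sa)$ and $E^*\eta_1=c^*\eta_1+d(sb)$, while the other forms in \eqref{eq:forms} have the same pullbacks under $E$ as under $c$. The base point $E(s,0)$ starts at $1$ and has speed $\lesssim n$. So $E$ is an $n$-homotopy from $c$ to $E(1,\cdot)$.

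\medskip\noindent\textbf{Step 3: shrinking and turning.}
Define $F(s,t)=(\tilde x,\tilde y,\tilde z)$ by
\begin{equation}\label{eq:twist}
\begin{aligned}
\tilde x&=(x_1,sx_2,\dots,sx_{p-1})+a\,(\cos\lambda s,0,\dots,0,\sin\lambda s),\\
\tilde y&=(y_1,sy_2,\dots,sy_{q-1})+b\,(\cos\lambda s,0,\dots,0,\sin\lambda s),\\
\tilde z&=sz+2M(1-s)+\tfrac12\rho^2\cos\lambda s\,\sin\lambda s .
\end{aligned}
\end{equation}
(There are no zero entries in the first line if $p=3$, or in the second if $q=3$.) Each $F(s,\cdot)$ is a loop, and $F(0,\cdot)$ is planar. Since $\lambda\in2\pi\ZZ$, we have $F(1,\cdot)=E(1,\cdot)$. It remains to show that $F$ is an $n^{p-2}$-homotopy.

We start with the central form. By \eqref{eq:disjoint} there are no cross terms in $\tilde x_{p-1}\,d\tilde x_1$, so
\begin{align*}
\tilde x_{p-1}\,d\tilde x_1&=s\,x_{p-1}\,dx_1+a\sin\lambda s\;d(a\cos\lambda s)\\
&=s\,x_{p-1}\,dx_1+d\bigl(\tfrac12a^2\cos\lambda s\,\sin\lambda s\bigr)-\tfrac12\lambda a^2\,ds .
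\end{align*}
The same formula holds with $y,q,b$ in place of $x,p,a$. Subtracting both from $d\tilde z$ and using \eqref{eq:rho}, we find
\begin{equation}\label{eq:cancel}
F^*\zeta=s\,c^*\zeta+\bigl(z-2M+\tfrac12\lambda\rho^2\bigr)\,ds=s\,c^*\zeta .
\end{equation}
Thus $\zeta(\partial_sF)=0$ and $|\zeta(\partial_tF)|\leqslant4n$.

Next consider the $\xi_i$. For $t\in[0,1]$ we have $a=0$, so
\[
F^*\xi_1=c^*\xi_1,\qquad F^*\xi_i=s\,c^*\xi_i+x_i\,ds\quad(2\leqslant i\leqslant p-1).
\]
For $t\in[1,4]$ we have $x=0$, so
\[
F^*\xi_1=d(a\cos\lambda s),\qquad F^*\xi_{p-1}=d(a\sin\lambda s),\qquad F^*\xi_i=0\quad(1<i<p-1).
\]
In both cases the coefficients of $dt$ are $\lesssim n$. Those of $ds$ are bounded by $|x_i|\lesssim n^{p-2}$, from Lemma \ref{lem:box}(1), or by $\lambda|a|\lesssim n^{p-2}$. The $\eta_j$ are treated in the same way, according to whether $t\in[2,3]$ or not. Hence $|\partial_tF|\lesssim n$ and $|\partial_sF|\lesssim n^{p-2}$.

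Finally, $c(0)=1$ and $a(0)=0$, so the base point has the form
\[
F(s,0)=\exp(r_1Y_1)\exp(r_2Y_{q-1})\exp(r_3Z),
\]
with $|r_1|,|r_2|\leqslant\rho(0)\lesssim n$ and $|r_3|\leqslant2M+\rho(0)^2\lesssim n^{p-1}$. By Lemma \ref{lem:box}(2) it lies within distance $\lesssim n$ of the identity.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Lemmas \ref{lem:sep} and \ref{lem:twist}, the loop is $n^{p-2}$-homotopic to a planar loop. The latter has speed $\lesssim n$, and its base point is at distance $\lesssim n$ from $1$. It lies in a plane on which, by \eqref{eq:forms}, the induced metric is the Euclidean metric $dx_1^2+dy_1^2$. Contracting it to its base point along straight lines is an $n$-homotopy.
\end{proof}

\begin{remark}\label{rem:words}
In \cite{LPT} filling pairs are phrased in terms of compact presentations. That version can be read off from Theorem \ref{thm:upper}. Take the closed unit ball of $G$ as generating set, and all relations of length at most $4$ as relators. Represent a null-homotopic word of length $n$ by a loop that follows one geodesic segment per letter, each in time $4/n$. Restrict its null-homotopy to a regular grid with $Nn^{p-2}$ steps in $s$ and $Nn$ steps in $t$. For a large enough integer $N=N(p)$, adjacent vertices have images at distance at most $1$, so each square spells a relator. Another $O(n)$ relators reassemble the subdivided letters and fill the constant loop. The resulting van Kampen diagram has $O(n^{p-1})$ cells, and all its vertices map within word distance $O(n)$ of the identity.
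\end{remark}

\section{Lower bounds on the Dehn function from Stokes' theorem}\label{sec:lower}

The next result completes the proof of Theorem \ref{thm:A}.

\begin{theorem}\label{thm:lower}
For every $n$ there is a loop $\gamma_n$ in $G$ of length $\lesssim n$ and filling area $\gtrsim n^{p-1}$.
\end{theorem}

\begin{proof}
Fix once and for all a nonzero smooth function $\psi\colon\RR\to\RR$ with support in $(0,1)$, and put $\varphi(t)=n^{p-1}\psi(t/n)$. Consider the path
\[
x=\bigl(t,\varphi^{(p-2)}(t),\dots,\varphi'(t)\bigr),\qquad y=0,\qquad z=\varphi(t),\qquad 0\leqslant t\leqslant n .
\]
Along it $\xi_1=dt$ and $\xi_2=\psi^{(p-1)}(t/n)\,dt$, while the other forms in \eqref{eq:forms} vanish. Its endpoints lie on the $x_1$-axis. Returning along this axis gives a loop $\gamma_n$ of length $\lesssim n$.

The smooth $1$-form $\alpha=\psi'(x_1/n)\,x_{p-1}\,dx_1$ on $G$ has differential
\[
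d\alpha=\psi'(x_1/n)\,dx_{p-1}\wedge dx_1=\psi'(x_1/n)\,\xi_{p-1}\wedge\xi_1,
\]
of norm at most $\|\psi'\|_\infty$ everywhere. Also, $\alpha$ vanishes on the $x_1$-axis. For every Lipschitz disc $f\colon D^2\to G$ bounded by $\gamma_n$, Stokes' theorem therefore gives
\[
\|\psi'\|_\infty\Area(f)\geqslant\int_{\gamma_n}\alpha=\int_0^n\psi'(t/n)\,\varphi'(t)\,dt=n^{p-1}\int_0^1\psi'(t)^2\,dt .\qedhere
\]
\end{proof}

\section{Application to cone-equivalent groups}\label{sec:application}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Let $p=k+1$ and $q=k$. The vector $Z$ lies in the $(p-1)$-th term of the lower central series, while the degrees of $Y_1$ and $Y_{q-1}$ add up to $q-1<p-1$. Their bracket thus becomes zero in the graded Lie algebra, and the other brackets are unchanged. So $\gr(G)=L_p\times L_{q-1}$, where $L_2=\RR^2$. Both $G$ and $\gr(G)$ have rational structure constants, hence contain cocompact lattices \cite{Malcev}. By Pansu's theorem, all these groups have bilipschitz asymptotic cones.

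The loop $\gamma_n$ lies in $L_p=\{y=0\}$, where $\zeta=dz-x_{p-1}\,dx_1$. On $L_p$, the form $\beta=\psi(x_1/n)\,z\,dx_1$ satisfies
\[
d\beta=\psi(x_1/n)\,\zeta\wedge\xi_1,\qquad \int_{\gamma_n}\beta=n^p\int_0^1\psi(t)^2\,dt .
\]
Pulling $\beta$ back to $L_p\times L_{q-1}$ and applying Stokes' theorem as above gives $\delta_{\gr(G)}(n)\succcurlyeq n^p$. On the other hand, $\delta_G(n)\asymp n^{p-1}$ by Theorem \ref{thm:A}.
\end{proof}

\section{A question}\label{sec:questions}

The rotation in \eqref{eq:twist} uses only a Heisenberg subgroup through the centre of each factor. Every nonabelian simply connected nilpotent Lie group with one-dimensional centre has such a subgroup. The filiform structure serves to provide a contraction given by a simple formula. This suggests an approach to the upper bound in \cite[Conjecture 11.3]{LPT}, which we do not pursue here.

\begin{question}
Let $K$ and $L$ be nonabelian simply connected nilpotent Lie groups of class at most $k$, with one-dimensional centres. Does twisting a suitable contraction show that their central product has Dehn function $\preccurlyeq n^k$?
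\end{question}

\end{document}
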